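\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\title{Which Part of One's Cake to Throw?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

``A time to keep, and a time to cast away.''
\begin{flushright}
\textit{Ecclesiastes 3:6} \qquad\qquad\qquad
\end{flushright}

\begin{abstract}
When a cake is divided without envy into connected pieces, discarding part of it can multiply the utilitarian welfare by $\Theta(\sqrt n)$ and the egalitarian welfare by $\Theta(n)$. Arzi, Aumann and Dombb, who discovered this, asked for algorithms that decide what to discard. We prove that it is NP-hard to distinguish cakes that have this largest possible gain from cakes whose gain is bounded by a constant. Approximating the best envy-free welfare remains almost as hard if the algorithm may create polynomially large envy and give each player polynomially many intervals. In the query model, the best approximation ratios of finite deterministic protocols are $\Theta(\sqrt n)$ and $\Theta(n)$.
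\end{abstract}

\section{Introduction}

In \emph{cake cutting}, a divisible good is shared among $n$ players who value its parts differently. A division is \emph{envy-free} if each player likes her own piece at least as much as any other.

Suppose that Alice cares only for the two cherries on a cake, and that between them sits a strawberry that Bob wants. Each child is to get one slice. We can let Alice have both cherries only if we find Bob something as good as that strawberry. Perhaps there is a second strawberry further along. But Carol likes that one too, so now she needs something, and so on. Whether Alice can be made happy depends on where this chain of demands ends.

Arzi, Aumann and Dombb~\cite{AAD11} found that sometimes all the demands can be met only if a few crumbs are thrown away. They called this the \emph{dumping paradox}. They showed that the best envy-free division of part of the cake can beat the best envy-free division of all of it by a factor of $\Theta(\sqrt n)$ in utilitarian welfare and $\Theta(n)$ in egalitarian welfare, and by no more. Their constructions do not say how to treat a given cake. They singled out the problem of finding algorithms that choose what to discard, and asked whether discarding helps in computing envy-free connected divisions of high welfare.

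We show that, in the worst case, the gain from dumping can be neither obtained nor detected.
\begin{itemize}
\item It is NP-hard to distinguish cakes with a utilitarian dumping paradox of $\Omega(\sqrt n)$ from cakes in which it is at most $6$. For egalitarian welfare the gap is $\Omega(n)$ against $O(1)$. The best envy-free welfare is thus NP-hard to approximate within $\Omega(\sqrt n)$ and $\Omega(n)$, respectively. Up to constants, these gaps are the entire range of the paradox (Theorem~\ref{thm:exact}).

\item Relaxing the requirements hardly helps. The optimum stays NP-hard to approximate within $n^{1/2-\epsilon}$ and $n^{1-\epsilon}$, even for algorithms that may give each player $n^\delta$ intervals and let her envy others by a factor of $n^\delta$. Both exponents are optimal (Theorem~\ref{thm:relaxed} and Proposition~\ref{pro:doubling}).

\item Unlimited computation does not help either, if the valuations must be learned through queries. No finite deterministic protocol has approximation ratio $o(\sqrt n)$ for utilitarian welfare or $o(n)$ for egalitarian welfare. Dumping does make these ratios attainable. In particular, we give an exactly envy-free protocol with utilitarian ratio $O(\sqrt n)$ and polynomially many queries (Theorems~\ref{thm:finite} and~\ref{thm:protocol}).
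\end{itemize}

The main difficulty lies in the first result. A gap of the full order calls for $\Omega(n)$ strawberries, each of them hard to give away. This leaves a constant number of players per strawberry, too few to encode a hard problem. Nor can all the strawberries simply be wanted by one player, since she would be content with any that is left over. We arrange the demands along an expander graph, so that giving away any one strawberry starts a chain reaction that reaches a constant fraction of the players. We have no control over which fraction it reaches, and we use the PCP theorem to make every such fraction hard to satisfy.

\paragraph{Related work.}
The welfare cost of fairness in cake cutting was studied by Caragiannis et al.~\cite{CKKK09}, and for connected pieces by Aumann and Dombb~\cite{AD10}. The bounds of~\cite{AD10} yield the upper bounds on the dumping paradox. Our constructions take three devices from~\cite{AAD11}: the chosen players, the common part of the cake, and a three-player gadget that forces a crumb to be discarded.

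Each of our two requirements is manageable alone. If pieces need not be connected, an envy-free division of maximum welfare is found by linear programming when valuations are piecewise constant~\cite{CLPP11}. If pieces are connected but envy is ignored, utilitarian welfare has a constant-factor approximation~\cite{ADH13}. The closest earlier hardness result is that of Bei et al.~\cite{BCHTY12}. They maximize welfare over \emph{proportional} connected divisions, and prove a gap of order $\sqrt n$ for valuations that are not normalized, and NP-hardness of exact optimization for normalized ones. All our valuations are normalized. Goldberg, Hollender and Suksompong~\cite{GHS20} showed that connected envy-free division with various side constraints is NP-hard. Bu et al.~\cite{BLLST22} studied the approximability of welfare under relaxations of envy-freeness for indivisible goods.

A connected envy-free division of the whole cake always exists~\cite{Str80}, but no finite protocol finds one~\cite{Str08}, and finding one for explicit valuations is PPAD-complete~\cite{KRS26}. These results do not apply when cake may be discarded. Indeed, Segal-Halevi, Hassidim and Aumann~\cite{SHA16} gave bounded protocols for that setting, and Aziz and Mackenzie~\cite{AM16} gave one that secures $\frac1{3n}$ for every player. Aziz~\cite{Azi26} recently showed that the trimming step of such protocols takes polynomially many queries. Our protocol uses his result.

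\section{Definitions and Preliminaries}

The cake is an interval, and each player $i\in[n]$ has a nonatomic probability measure $v_i$ on it. A \emph{division} $x$ gives the players disjoint pieces. It is \emph{complete} if the pieces cover the cake; we do not assume this unless we say so. We write $u_i(x,j)$ for the value of $j$'s piece to $i$. The utilitarian and egalitarian welfare are $u(x)=\sum_i u_i(x,i)$ and $eg(x)=\min_i u_i(x,i)$. Endpoints are ignored throughout, so two intervals \emph{meet} only if they overlap in positive length.

\begin{definition}
A division $x$ is \emph{$K$-relaxed} if every piece consists of at most $K$ intervals and $K\cdot u_i(x,i)\ge u_i(x,j)$ for all $i,j$. An \emph{envy-free division} is a $1$-relaxed division; in particular, its pieces are connected.
\end{definition}

The \emph{dumping paradox} of a cake is the best welfare of an envy-free division, divided by the best welfare of a complete envy-free division. It is $O(\sqrt n)$ for utilitarian welfare and at most $\frac n2$ for egalitarian welfare~\cite{AAD11,AD10}. In a complete envy-free division each player has utility at least $\frac1n$.

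In statements about running time, the valuations have piecewise constant densities, given explicitly by rational numbers. A \emph{protocol} instead learns the valuations through Robertson--Webb queries~\cite{RW98}. It may ask a player for the value of an interval, or for a point at which the interval starting at a given point reaches a given value. A deterministic protocol is \emph{finite} if it halts on every instance.

\subsection{A Common Frame}

All our lower bounds use the same frame. Its parameters are a perfect square $N$ and an integer $K\ge1$. The cake has four parts, separated by three intervals called \emph{fences}:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
common part & fence & homes & fence & row & fence & workshop\\
\hline
\end{tabular}
\end{center}
The parts consist of intervals that we call \emph{blocks}. Unless stated otherwise, a player's value for a block is spread uniformly over it. Each fence has a \emph{fence player}, who values nothing else.

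The row consists of $k$ \emph{stretches}, one for each of $k$ \emph{chosen} players. A stretch has $t+1$ blocks, each worth $\frac1{t+1}$ to its chosen player. They are separated by $t$ further blocks, the \emph{row sites}. There are $N=kt$ row sites in all.

Each construction adds $g\ge N$ \emph{gadget players}. We specify their values for the row sites, the homes and the workshop in unnormalized units, called \emph{points}. Each gadget player has between $1$ and $P$ points there in total, where $P$ is an integer. The frame comes in two versions.
\begin{itemize}
\item In the \emph{egalitarian version}, $k=1$ and $t=N$. Nobody values the common part.
\item In the \emph{utilitarian version}, $k=t=\sqrt N$. Each gadget player values the common part uniformly, so as to bring her total to $gP$ points. There are also $2K^2gP$ \emph{common players}, who value only the common part, uniformly.
\end{itemize}
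Finally, each gadget player's valuation is divided by her total. In both versions $N\le n=O(K^2gP)$.

We call a division \emph{bold} if the piece of some chosen player contains a row site.

\begin{lemma}\label{lem:frame}
Let $x$ be a $K$-relaxed division.
\begin{enumerate}
\item[(a)] A gadget player gets at most $\frac1{2K}$ points from the common part.
\item[(b)] If $K=1$, the piece of a gadget player meets at most one of the four parts.
\item[(c)] If $x$ is not bold, then $u(x)\le K+5$ in the utilitarian version, and $eg(x)\le K/N$ in the egalitarian version.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the utilitarian version needs proof. If she holds a fraction $\lambda$ of the common part, then each common player holds at least $\lambda/K$ of it. Hence $\lambda\le\frac1{2KgP}$, and the whole part is worth at most $gP$ points.

(b) An interval meeting two parts contains a fence. The fence player would then have utility $0$ and be envious.

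(c) An interval meeting two blocks valued by the same chosen player contains a row site. So each chosen player has utility at most $\frac K{t+1}$, which proves the egalitarian bound. In the utilitarian version the chosen players contribute at most $K$ in total, and the fence players at most $3$. The common part yields at most $1$, however it is divided. Outside it, each of the $g$ gadget players gets utility at most $\frac{P}{gP}$.
\end{proof}

A \emph{settlement} gives the gadget players disjoint intervals, each within the homes or within the workshop, with two properties. Each interval is worth one point to its owner. No gadget player values any of these intervals, or any stretch, at more than one point.

\begin{lemma}\label{lem:settle}
If a settlement exists, then there is an envy-free division $x$ with $u(x)\ge\sqrt N$ in the utilitarian version, and with $eg(x)\ge1/P$ in the egalitarian version.
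\end{lemma}

\begin{proof}
Extend the settlement by giving each chosen player her stretch and each fence player her fence. These players have utility $1$. The common players, if there are any, share the common part equally. Their pieces are worth less than one point to every gadget player, so nobody is envious. Discard the rest of the cake.
\end{proof}

\subsection{The Selection Gadget}

Let $H$ be a graph whose vertices are partitioned into \emph{groups}, with no edges inside a group. The following gadget makes players select an independent set of $H$. Put $D=5K^2$.

Each group has a gadget player, its \emph{selector}. She values one block, her \emph{trigger}, at one point. The position of the trigger depends on the construction. For each vertex of her group, the workshop contains a \emph{run}: $D$ blocks worth $\frac1D$ points each to her, separated by $D-1$ intervals called \emph{gaps}. Different runs are disjoint.

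For each edge $\{o,o'\}$ of $H$, each gap in the run of $o$, and each gap in the run of $o'$, there is a gadget player called a \emph{referee}. She values one block in each of these two gaps, at one point each. Different referees have disjoint blocks. Nobody else values any part of a run.

\begin{lemma}\label{lem:select}
\begin{enumerate}
\item[(a)] If some independent set of $H$ meets every group, then the selectors and referees can be given disjoint intervals within the runs, each worth one point to its owner and at most one point to every gadget player.
\item[(b)] In a $K$-relaxed division, call a group \emph{triggered} if the trigger of its selector is contained in the piece of another player. Then some independent set of $H$ meets all triggered groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Keep one vertex of the independent set in each group, and give its entire run to the selector. At most one of a referee's two blocks lies in these runs. Give her a block that does not.

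(b) The selector of a triggered group gets at least $\frac1K$ points, none of them from her trigger. By Lemma~\ref{lem:frame}(a), at least $\frac1{2K}>\frac{2K}D$ points come from her runs. So one of her $K$ intervals meets three of the blocks she values there. We may take these blocks to be consecutive, and then two neighboring ones belong to the same run. Her piece thus contains a gap. Pick such a gap, together with the corresponding vertex of $H$.

Suppose that two picked vertices are adjacent, and consider the referee of the two picked gaps. Both her blocks belong to selectors. She gets at most $\frac1{2K}$ points and values another piece at one point or more, a contradiction.
\end{proof}

\section{Envy-Free Divisions}

\begin{theorem}\label{thm:exact}
There is a constant $c>0$ for which each of the following is NP-hard.
\begin{enumerate}
\item Distinguishing cakes in which some envy-free division has $u(x)\ge c\sqrt n$ from cakes in which every envy-free division has $u(x)\le6$.
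\item Distinguishing cakes in which some envy-free division has $eg(x)\ge c$ from cakes in which every envy-free division has $eg(x)\le\frac1{cn}$.
\end{enumerate}
This holds even under the promise that all complete envy-free divisions satisfy the stated upper bound.
\end{theorem}

Complete envy-free divisions have $u(x)\ge1$ and $eg(x)\ge\frac1n$. So the theorem also separates a utilitarian dumping paradox of at least $c\sqrt n/6$ from one of at most $6$, and an egalitarian paradox of at least $c^2n$ from one of at most $1/c$.

We will build a cake that has a settlement if a certain graph has a large independent set, and no bold envy-free division if all its independent sets are small. We need two standard facts.

\begin{fact}\label{fact:pcp}
There is a constant $d$ for which the following is NP-hard. The input is a graph $H$ of maximum degree at most $d$, whose vertices are partitioned into groups of size at most $d$, with no edges inside a group. One must distinguish between
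\begin{description}
\item[\rm\textsc{Yes}:] some independent set meets every group, and
\item[\rm\textsc{No}:] every independent set meets at most $\frac18$ of the groups.
\end{description}
\end{fact}

This restates the hardness of Label Cover with completeness $1$, soundness $\frac18$, and bounded degree and alphabet. That result follows from the PCP theorem~\cite{AS98,ALMSS98} by parallel repetition~\cite{Raz98} of bounded-occurrence 3SAT~\cite{Fei98}. As in~\cite{FGLSS96}, each constraint becomes a group whose vertices are its satisfying pairs of labels. Vertices of different groups are adjacent if they label some variable differently.

For a set $S$ of vertices of a graph, let $\Gamma(S)$ consist of $S$ and all its neighbors.

\begin{fact}\label{fact:expander}
There is a constant $\Delta$ such that for every $N$ one can construct, in time polynomial in $N$, a graph on $N$ vertices of maximum degree at most $\Delta$ in which $|\Gamma(S)|\ge2|S|$ whenever $|S|\le N/4$.
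\end{fact}

A suitable constant power of any explicit bounded-degree expander has this property. Such expanders exist in every size; see~\cite{HLW06,Alo21}.

Let $H$ be an instance of Fact~\ref{fact:pcp} with $m$ groups. Replace it by $2m$ disjoint copies of itself, which preserves both cases. It now has $2N$ groups, where $N=m^2$, and we number them $1,\ldots,2N$. Let $G$ be the graph on $[2N]$ made of two copies of the graph of Fact~\ref{fact:expander}, one on the odd numbers and one on the even numbers. From now on $\Gamma$ refers to $G$. Treating the two copies separately shows that
\begin{equation}\label{eq:expand}
|\Gamma(S)|\ge2|S|\qquad\text{for all }S\subseteq[2N]\text{ with }|S|\le N/4 .
\end{equation}

We use the frame with $K=1$ and three kinds of gadget players.

\paragraph{Relays.} The workshop begins with $2N$ blocks, the \emph{spare sites}, numbered from left to right. There are $2N$ \emph{relays}. Row site $i$ is worth one point to each of the relays $2i-1$ and $2i$. Spare site $w$ is worth one point to each relay in $\Gamma(\{w\})$. Thus a relay values exactly one row site, and all the spare sites that she values have the same parity.

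\paragraph{Selectors and referees.} Next comes the selection gadget of $H$. The trigger of the selector of group $w$ is spare site $w$.

\paragraph{Crumb players.} For each row site $i$ there are three players $A_i$, $B_i$ and $Q_i$, adapted from~\cite{AAD11}. The site is worth one point to $A_i$ and one point to $B_i$. Player $Q_i$ has her own block among the homes, worth one point. The workshop also contains seven consecutive blocks, each valued by one player:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c|c|c|c|}
\cline{2-8}
player & $A_i$ & $Q_i$ & $A_i$ & $Q_i$ & $B_i$ & $Q_i$ & $B_i$\\
points & $\frac12$ & $1$ & $\frac12$ & $\frac12$ & $\frac12$ & $1$ & $\frac12$\\
\cline{2-8}
\end{tabular}
\end{center}
We call the middle block the \emph{crumb}.

\medskip
The graph $H$ has $O(N)$ edges, and each gives rise to $16$ referees. So $g=\Theta(N)$. We may take $P=\max\{\Delta+2,d+1,4\}$, and hence $n=\Theta(N)$ in both versions. The construction takes polynomial time.

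The next lemma is the chain reaction.

\begin{lemma}\label{lem:chain}
In a bold envy-free division, more than $N/4$ spare sites are each contained in the piece of a relay.
\end{lemma}

\begin{proof}
We first claim that if a relay gets at least one point, then her piece contains a row site or a spare site. By Lemma~\ref{lem:frame}(a) and~(b), all her value comes from the row, or all of it comes from the workshop. If her piece meets only one site that she values, it contains that site. Otherwise it meets two spare sites of the same parity, and so contains a spare site lying between them.

Let $R$ be the set of row sites contained in the piece of a relay or of a chosen player. Let $S$ be the set of spare sites contained in the piece of a relay. Call a relay \emph{active} if she values some site in $R$ or in $S$, and let $a$ be the number of active relays. By the definition of the relays,
\[
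a\ge2|R|\qquad\text{and}\qquad a\ge|\Gamma(S)| .
\]
An active relay values some allocated piece at one point or more. Being free of envy, she gets at least one point. By the claim, her piece contains a site, and this site belongs to $R$ or $S$. Different relays account for different sites. Since the division is bold, at least one site of $R$ belongs to a chosen player. Therefore
\[
a<|R|+|S| .
\]
Together with $a\ge2|R|$, this gives $|R|<|S|$. It follows that $|\Gamma(S)|\le a<2|S|$, and by~\eqref{eq:expand} we have $|S|>N/4$.
\end{proof}

\begin{lemma}\label{lem:cases}
In the \textsc{Yes} case there is a settlement. In the \textsc{No} case no envy-free division is bold.
\end{lemma}

\begin{proof}
In the \textsc{Yes} case, give spare site $w$ to relay $w$, and serve the selectors and referees by Lemma~\ref{lem:select}(a). Of the seven blocks for row site $i$, give the first three to $A_i$ and the last three to $B_i$. Give $Q_i$ her home. Each of these intervals is worth one point to its owner and at most one point to any gadget player. No gadget player values more than one row site, so each stretch is worth at most one point to her.

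Conversely, suppose that some envy-free division is bold. By Lemma~\ref{lem:chain}, more than $N/4$ of the $2N$ groups are triggered. By Lemma~\ref{lem:select}(b), an independent set meets more than $\frac18$ of the groups, so this is not the \textsc{No} case.
\end{proof}

It remains to show that high welfare requires dumping.

\begin{lemma}\label{lem:complete}
No complete envy-free division is bold.
\end{lemma}

\begin{proof}
Suppose that the piece of a chosen player contains row site $i$. Then $A_i$ and $B_i$ each need a point. By Lemma~\ref{lem:frame}(a) and~(b), the piece of $A_i$ contains the first three of the seven blocks, and the piece of $B_i$ contains the last three.

So $Q_i$ needs a point as well. She can get at most half a point in the workshop or in the common part. Hence she holds her home and has exactly one point. As she does not envy $A_i$ or $B_i$, neither of their pieces meets the crumb.

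The division is complete, so the piece of some other player meets the crumb. That piece lies between the pieces of $A_i$ and $B_i$, and is therefore inside the crumb. Its owner has utility $0$, which is impossible in a complete envy-free division.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Use the utilitarian version of the frame for the first statement and the egalitarian version for the second. In the \textsc{Yes} case, Lemmas~\ref{lem:cases} and~\ref{lem:settle} give an envy-free division with $u(x)\ge\sqrt N$, respectively $eg(x)\ge1/P$. By Lemma~\ref{lem:frame}(c), an envy-free division that is not bold has $u(x)\le6$, respectively $eg(x)\le1/N$. This covers all envy-free divisions in the \textsc{No} case, by Lemma~\ref{lem:cases}, and all complete ones in either case, by Lemma~\ref{lem:complete}. Since $P$ is constant and $n=\Theta(N)$, the theorem follows.
\end{proof}

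\section{Relaxed Divisions}

The chain reaction depends on the complete absence of envy. If each relay accepted a little less than she sees elsewhere, the demands would fade as they spread. One might therefore hope to recover the gain from dumping by tolerating some envy, or by handing out a few intervals per player. This fails too.

\begin{theorem}\label{thm:relaxed}
For every $\epsilon>0$ there is $\delta>0$ such that, given a cake and a number $w$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item some envy-free division has $u(x)>n^{1/2-\epsilon}\cdot w$;
\item every $n^\delta$-relaxed division has $u(x)\le w$.
\end{enumerate}
The same holds for egalitarian welfare, with $n^{1-\epsilon}$ in place of $n^{1/2-\epsilon}$.
\end{theorem}

Since we can now afford to lose a factor of $n^\epsilon$, each row site can have its own copy of a hard problem.

\begin{proof}
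Take a 3SAT formula with $m$ clauses, where $m$ is large. Let $H$ have a group for each clause and a vertex for each of its literals. Join contradictory literals of different clauses. Some independent set meets all the groups if and only if the formula is satisfiable.

Use the frame with $K=m$ and $N=m^{2b}$, for an integer $b$ to be fixed below. For each row site, put a separate selection gadget for $H$ in the workshop, and let the site be the trigger of all its $m$ selectors. Each gadget has $O(m^2D^2)=O(m^6)$ players, and we may take $P=4$. Thus $n=O(m^{2b+8})$, and $n\le m^{2b+9}$ for large $m$. With $\delta=\frac1{2b+9}$, every $n^\delta$-relaxed division is $K$-relaxed.

If the formula is satisfiable, apply Lemma~\ref{lem:select}(a) to every gadget. Each gadget player values at most one row site, so the result is a settlement. Lemma~\ref{lem:settle} gives an envy-free division with $u(x)\ge m^b$, respectively $eg(x)\ge\frac14$.

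In a bold $K$-relaxed division, all groups of some gadget are triggered, and the formula is satisfiable by Lemma~\ref{lem:select}(b). So if it is unsatisfiable, Lemma~\ref{lem:frame}(c) bounds the welfare of all $K$-relaxed divisions by $w=m+5$, respectively $w=m^{1-2b}$.

For large $m$, the two ratios exceed
\[
m^{b-2}\ge n^{\frac{b-2}{2b+9}}\qquad\text{and}\qquad m^{2b-2}\ge n^{\frac{2b-2}{2b+9}} .
\]
Taking $b$ large enough in terms of $\epsilon$ completes the proof.
\end{proof}

The exponents $\frac12$ and $1$ cannot be raised. This follows from the moving-knife algorithm of Arunachaleswaran et al.~\cite{ABKR19}. We include a short version of their argument.

\begin{proposition}\label{pro:doubling}
One can find in polynomial time a $2$-relaxed division $x$ with connected pieces such that $eg(x)\ge\frac1{4n+2}$, and $u(y)\le6\sqrt n\cdot u(x)$ for every division $y$ with connected pieces.
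\end{proposition}

\begin{proof}
Start with empty pieces. Let $u_i$ be the current utility of player $i$, and let $\tau_i=\max\{2u_i,\frac1{2n+2}\}$. Suppose that some maximal unallocated interval is worth at least $\tau_i$ to some $i$. Take its shortest prefix that is worth $\tau_j$ to some $j$, and give it to $j$ in place of her current piece. Repeat this as long as possible. Each player moves $O(\log n)$ times. At all times, every allocated piece is worth at most $\tau_i$ to every $i$.

At the end, the pieces and the maximal unallocated intervals split the cake into at most $2n+1$ intervals, each worth at most $\tau_i$ to $i$. Hence $\tau_i\ge\frac1{2n+1}$, and so $\tau_i=2u_i$. This proves the claims about envy and $eg(x)$, and shows that $u(x)\ge\frac16$.

Let the piece of $i$ in $y$ meet $r_i$ of these intervals. Then $\sum_ir_i\le3n$ and $u_i(y,i)\le\min\{1,2u_ir_i\}\le\sqrt{2u_ir_i}$. By the Cauchy--Schwarz inequality, $u(y)\le\sqrt{6n\cdot u(x)}\le6\sqrt n\cdot u(x)$.
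\end{proof}

\section{Finite Protocols}

We now return to exact envy-freeness, and place no limit on computation.

\begin{theorem}\label{thm:finite}
There is a constant $c>0$ with the following property. For every finite deterministic protocol that always outputs an envy-free division, and for infinitely many $n$, there is a cake with $n$ players on which its output has $u(x)\le6$, although some envy-free division has utilitarian welfare at least $c\sqrt n$. The same holds for egalitarian welfare, with the bounds $\frac1{cn}$ and $c$.
\end{theorem}

We will make a bold division possible only if one cuts at a particular point. An adversary, in the style of Stromquist~\cite{Str08}, keeps this point hidden.

Use the frame with $K=1$. For each row site there are two gadget players $A$ and $B$, and an interval of the workshop, their \emph{arena}. We identify the arena with $[0,\frac32]$.
\begin{itemize}
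\item Player $A$ values the row site at one point, and each prefix $[0,z]$ of the arena at $F(z)=z+h(z)$ points. The function $h$ is nonnegative and $\frac34$-Lipschitz, and vanishes outside $(1,\frac32)$. Its maximum is $\frac18$, and is attained at a single point, the \emph{peak}.
\item Player $B$ has a home worth one point, and values the arena at $\frac87$ points per unit of length.
\end{itemize}
Each arena has its own function $h$. We have $g=2N$ and $P=3$, so $n=\Theta(N)$. The players' totals do not depend on the functions $h$.

\begin{lemma}\label{lem:peak}
A settlement always exists. In every bold envy-free division, the piece of some player $A$ ends at the peak of her arena.
\end{lemma}

\begin{proof}
If $z$ is the peak, then $h(z-\frac78)=0$, so $[z-\frac78,z]$ is worth exactly one point to both $A$ and $B$. Give this interval to $A$, and give $B$ her home. Doing so for every row site yields a settlement.

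Now suppose that the piece of a chosen player contains a row site, and consider the corresponding $A$ and $B$. By Lemma~\ref{lem:frame}(a) and~(b), $A$ gets at least one point from her arena. Let $[y,z]$ be her part of it. Then
\[
z-y\ \ge\ 1-h(z)+h(y)\ \ge\ \tfrac78 ,
\]
and the second inequality is strict unless $z$ is the peak. The rest of the arena is worth at most $\frac58\cdot\frac87<1$ points to $B$. By Lemma~\ref{lem:frame}(a) and~(b) again, $B$ gets at most one point. She does not envy $A$, so $z-y\le\frac78$, and $z$ is the peak. The peak is interior to the arena, and so it is an endpoint of $A$'s piece.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In each arena the adversary maintains an open \emph{window} $(l,r)$, initially $(1,\frac32)$. Outside the window, $h$ is already fixed. There it is piecewise linear, with slopes in $[-\frac34,\frac34]$ and values in $[0,\frac18)$. Moreover,
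\[
h(l)=h(r)=\tfrac18-\tfrac{r-l}4 .
\]
At any time the adversary can \emph{close} the window by filling it with a tent of slopes $\pm\frac12$. This gives a valid function $h$, whose peak is the midpoint of the window.

The adversary can also \emph{shrink} a window of length $s$ and midpoint $p$. It replaces the window by $(p-\frac s8,p)$ or by $(p,p+\frac s8)$, sets $h=\frac18-\frac s{32}$ at the new endpoints, and interpolates linearly to the old ones. The function changes by $\frac{7s}{32}$ over a distance of at least $\frac{3s}8$, so the invariant is preserved. The two possible new windows are disjoint, and so are the two corresponding ranges $(F(l),F(r))$. Hence one shrinking step can exclude any given point from the window, or any given value from its range.

The function $h$ affects only queries to the corresponding player $A$. For an evaluation query, the adversary excludes both endpoints from the window. For a cut query, it first excludes the starting point. This determines the cumulative value at which the cut is to be made, and the adversary excludes that value from the range. In both cases it can then give an answer that is correct however $h$ is completed.

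Suppose that the protocol never halts against this adversary. Close each window that is shrunk only finitely often. Every other window converges to a point, and setting $h=\frac18$ at this point gives a valid function. The protocol runs forever on the resulting cake, which contradicts finiteness.

So the protocol outputs a division $x$. In each arena, the adversary excludes the endpoints of $A$'s piece from the window, and then closes it. The resulting cake is consistent with all the answers, so $x$ is envy-free for it. By Lemma~\ref{lem:peak}, $x$ is not bold, although a settlement exists. The theorem follows from Lemma~\ref{lem:frame}(c) and Lemma~\ref{lem:settle}.
\end{proof}

\subsection{Matching Upper Bounds}

For egalitarian welfare, Theorem~\ref{thm:finite} is matched by the bounded protocol of Aziz and Mackenzie~\cite{AM16}, which finds an envy-free division with $eg(x)\ge\frac1{3n}$. Such a guarantee does not suffice for utilitarian welfare, where the optimum may be as large as $n$.

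\begin{theorem}\label{thm:protocol}
There is a deterministic protocol with $O(n^5\log n)$ queries that finds an envy-free division $x$ such that $u(y)\le18\sqrt n\cdot u(x)$ for every division $y$ with connected pieces.
\end{theorem}

We use the trimming procedure of Aziz.

\begin{fact}[\cite{Azi26}]\label{fact:trim}
Given $M$ players and $M$ disjoint intervals, a deterministic protocol with $O(M^5\log M)$ queries gives each player a suffix of a different interval, in such a way that nobody envies anybody and at least one interval is given whole.
\end{fact}

\begin{lemma}\label{lem:spare}
Given $M>n$ disjoint intervals of positive length, $O(M^5\log M)$ queries suffice to find an envy-free division and $M-n$ of the intervals such that no player prefers any of these intervals to her own piece.
\end{lemma}

\begin{proof}
Add $M-n$ dummy players who value each interval at $\frac1M$, uniformly, and apply Fact~\ref{fact:trim}. Some interval is given whole and no dummy is envious, so every dummy receives a whole interval. No real player envies a dummy. Discard the dummies' pieces.
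\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
We compute two envy-free divisions and return the better one.

First, run a proportional protocol with connected pieces~\cite{EP84} on two copies of each player. This produces $2n$ intervals, two for each player, each worth at least $\frac1{2n}$ to her. Apply Lemma~\ref{lem:spare}. The $n$ intervals it returns belong to at least $\frac n2$ different players, and each of these players has utility at least $\frac1{2n}$. The first division therefore has welfare at least $\frac14$.

Next, let each player cut the cake into $n$ parts of equal value to her, and have everyone evaluate the cells of the common refinement. This takes $O(n^3)$ queries. Among the divisions whose pieces are intervals made of whole cells, choose one of maximum welfare $W$. Clearly $W\ge1$. Shrinking the pieces of $y$ to whole cells costs each player at most $\frac2n$, so $u(y)\le W+2\le3W$.

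Put $\theta=\frac W{3n}$. Let each player cut from her piece in the chosen division as many intervals of value $\theta$ as she can. This gives between $2n$ and $3n$ intervals, of which at most $1/\theta$ come from any one player. Apply Lemma~\ref{lem:spare} to them. It returns at least $n$ intervals, so at least $n\theta$ players have utility at least $\theta$. The second division therefore has welfare at least $n\theta^2=\frac{W^2}{9n}$.

The better division has welfare at least the geometric mean of the two bounds, which is $\frac W{6\sqrt n}\ge\frac{u(y)}{18\sqrt n}$.
\end{proof}

\section{Discussion and Open Problems}

Our results separate two benefits of discarding cake. It makes connected envy-free divisions computable by bounded protocols, with welfare guarantees of the same order as the worst-case guarantees of complete envy-free divisions. It can also raise the welfare of a particular cake far above those guarantees. No finite deterministic protocol can secure this second benefit. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm can even tell whether it is present.

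Several questions remain. Theorem~\ref{thm:relaxed} loses a factor of $n^\epsilon$ that Theorem~\ref{thm:exact} does not. We do not know whether a constant envy factor allows a slight improvement, say a logarithmic one, over Proposition~\ref{pro:doubling}. Theorem~\ref{thm:protocol} bounds only the number of queries, and we have not given a polynomial-time algorithm with the same guarantee and no envy at all. We have also made no attempt to find the best constants.

Finally, in our hard cakes most players concentrate their interest, outside the common part, on a few small blocks. Optimal dumping may be tractable for valuations that are single-peaked, or that lie within a constant factor of each other. It would be interesting to find a natural class of cakes in which the paradox is significant and can be exploited efficiently.

\end{document}
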